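\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\U}{\mathcal U}
\newcommand{\h}{\mathcal H}
\renewcommand{\O}{\mathcal O}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Tr}{\mathrm{Tr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{From shortest vectors in congruence classes to generators of the unit group of an integral group ring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jespers, Juriaans, Kiefer, de A. e Silva and Souza Filho used fundamental polyhedra in hyperbolic space to compute generators, up to finite index, of the unit group of $\Z G$ for a large class of finite nilpotent groups $G$. We give a simpler proof of their theorem. The polyhedra are replaced by a volume estimate for the shortest elements of an order that are invertible modulo an integer $m\geq 2$. The resulting algorithm is justified by two elementary lemmas, and it returns generators of the whole unit group of $\Z G$ for every finite group $G$. We also derive the form of the theorem that involves Bass units and bicyclic units.
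\end{abstract}

\section{Introduction}

Let $\Lambda$ be an order in a finite dimensional semisimple rational algebra. By a theorem of Siegel \cite{siegel}, its unit group $\U(\Lambda)$ is finitely generated. The problem of producing generators has been studied above all for the integral group ring $\Z G$ of a finite group $G$, where one is usually content with a subgroup of finite index (see \cite{sehgal}).

For abelian $G$ the Bass units suffice \cite{bass}. Ritter and Sehgal \cite{rs} added the bicyclic units and settled the nilpotent groups of odd order. Jespers and Leal \cite{jl93} extended this to a much larger class of groups. Two obstacles remain for their method: the non-abelian fixed point free quotients of $G$, and the \emph{exceptional} simple components of $\Q G$. A component is called exceptional if it is
\begin{enumerate}[(a)]
\item a division algebra that is neither a field nor a totally definite quaternion algebra, or
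\item $M_2(D)$, where $D$ is $\Q$, an imaginary quadratic field or a definite quaternion algebra over $\Q$.
\end{enumerate}

In \cite{source}, Jespers, Juriaans, Kiefer, de A. e Silva and Souza Filho gave an algorithm that generates a subgroup of finite index in $\U(\Z G)$ when $G$ is nilpotent and two kinds of quaternionic components are absent. Their Theorem 5.1 lists four families of units. The hard one consists of generators of congruence subgroups in the exceptional components, which they read off from Dirichlet polyhedra. This requires formulas for bisectors, Poincar\'e's method, finiteness of the covolume, and the theorem that such polyhedra have finitely many sides.

Other routes are known. In \cite{ekv}, Eisele, Kiefer and Van Gelder determined which algebras $D$ occur in (b) and found that each has a Euclidean maximal order. Combined with the theorems on elementary matrices in higher rank and on $K_1(\Z G)$, this describes $\U(\Z G)$ up to commensurability when $G$ has no non-abelian fixed point free quotient. In \cite{bcns}, Braun, Coulangeon, Nebe and Sch\"onnenbeck, building on Opgenorth \cite{opg}, treated arbitrary orders. They rely on the tessellation by Voronoi domains of perfect forms and on a compactness theorem from reduction theory. Reduction theory also underlies the general algorithm of Grunewald and Segal \cite{gs}.

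The work closest in method to ours is that of Lenstra \cite{lenstra} on number fields and of Chinburg and Stover \cite{cs} on division algebras. They obtain generators of $S$-unit groups directly from Minkowski's lattice point theorem. As is pointed out in \cite{cs}, this breaks down for matrix algebras, because a short lattice vector may be a zero divisor.

Our observation is that a shortest vector of the class $1+m\Lambda$, with $m\geq2$, is never a zero divisor, since its determinant is $1$ modulo $m$. It also lies in $m$ times the Voronoi cell of $\Lambda$, and the volume of that cell does not depend on the scalar product. So all the determinants that matter are bounded uniformly, however degenerate the scalar product becomes. No compactness theorem, no analysis of cusps and no classification of components is needed. The tools themselves are classical. Shortest vectors in classes modulo $2$, and volume bounds for determinants, go back to Voronoi \cite{vor} (see also \cite{cosl}). The connectedness argument is of the kind used in \cite{lenstra,cs}, and the last step is Schreier's method.

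Section 2 fixes the notation. Section 3 contains the algorithm and its complete proof. In Section 4 we give the constants for the quaternion and matrix orders of \cite{source}. Section 5 is on group rings. Theorem~\ref{all} there gives the algorithmic statement of \cite{source} for all finite groups and with index one, and it depends on no quoted result about units. Theorem~\ref{nilpotent} and Proposition~\ref{list} give the four families of \cite[Theorem 5.1]{source}, with a correction explained in Remark~\ref{compare}. Our aim is a short proof: the algorithm is far slower than those of \cite{source,bcns}, and it does not produce a fundamental polyhedron.

\section{Preliminaries}

Let $A$ be a semisimple $\Q$-algebra of dimension $n$ and let $\Lambda$ be an order in $A$ with $\Z$-basis $\omega_1,\dots,\omega_n$. Determinants and volumes in $A_\R=A\otimes_\Q\R$ are taken with respect to this basis. We write $L_x$ and $R_x$ for left and right multiplication by $x$ on $A_\R$, and $\Tr(x)$ for the trace of $L_x$.

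Fix an $\R$-linear involution $*$ of $A_\R$, with $(xy)^*=y^*x^*$, such that
\[
(x,y)_0=\Tr(x^*y)
\]
is a Euclidean scalar product. One exists: $A_\R$ is a product of matrix rings over $\R$, $\C$ and Hamilton's quaternions, and the conjugate transpose will do.

We call a Euclidean scalar product on $A_\R$ \emph{admissible} if
\[
(xy,z)=(y,x^*z)\qquad\text{for all }x,y,z\in A_\R .
\]
For every invertible $u$, the product $(x,y)\mapsto(xu^{-1},yu^{-1})_0$ is admissible. So is any convex combination of admissible products.

For an admissible product the adjoint of $L_x$ is $L_{x^*}$. This has two consequences. First, if $\|x\|^2$ denotes the largest eigenvalue of $L_{x^*x}$, then the length function of \emph{every} admissible product satisfies
\begin{equation}\label{op}
|xy|\leq\|x\|\,|y|.
\end{equation}
Second, $\det L_x=\det L_{x^*}=\det R_x$, because $*$ conjugates $R_x$ into $L_{x^*}$. We denote the absolute value of this determinant by $N(x)$. If $x\in\Lambda$ is invertible in $A$, then $N(x)=[\Lambda:x\Lambda]$.

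Write $\omega_i^*=\sum_jc_{ij}\omega_j$ with $c_{ij}\in\R$, and fix an integer $c\geq1$ such that
\begin{equation}\label{c}
\sum_j|c_{ij}|\,\|\omega_j\|^2\leq c\qquad(1\leq i\leq n).
\end{equation}
For $\Lambda=\Z G$ we take the basis $G$ and $g^*=g^{-1}$. Then $\|g\|=1$, and so $c=1$ will do.

\medskip

The rest of this section is needed only after Theorem~\ref{all}. For $g\in G$ of order $o(g)$ put $\widehat g=1+g+\dots+g^{o(g)-1}$, and let $\widetilde g$ be the idempotent $\widehat g/o(g)$. The \emph{bicyclic units} are $1+(1-g)h\widehat g$ and $1+\widehat gh(1-g)$, with $g,h\in G$. The \emph{Bass units} are
\[
b=(1+g+\dots+g^{i-1})^k+\frac{1-i^k}{o(g)}\,\widehat g,
\]
where $1<i<o(g)$ is prime to $o(g)$ and $k$ is the order of $i$ modulo $o(g)$, or a fixed multiple of it. Let $Z_s$ be the $s$-th term of the upper central series of $G$. Put $b_{(1)}=b$ and $b_{(s)}=\prod_{x\in Z_s}x^{-1}b_{(s-1)}x$ for $s\geq2$.

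We quote two older theorems, which are quoted in \cite{source} for the same purpose. Neither says anything about the units of reduced norm one in an exceptional component. As usual, $\SL_r$ denotes the invertible matrices of reduced norm one and the $E_{ij}$ are matrix units.

\begin{theorem}[Jespers, Parmenter and Sehgal \cite{jps}]\label{central}
If $G$ is finite and nilpotent of class $\nu$, then the elements $b_{(\nu)}$, with $b$ a Bass unit, generate a subgroup of finite index in the centre of $\U(\Z G)$.
\end{theorem}

\begin{theorem}[\cite{br,bms,liehl,vas,venk}]\label{elementary}
Let $\O$ be an order in a finite dimensional rational division algebra $D$. Let $r\geq2$ and $q\geq1$ be integers. If $M_r(D)$ is not exceptional, then the matrices $1+xE_{ij}$, with $x\in q\O$ and $i\neq j$, generate a subgroup of finite index in $\SL_r(\O)$.
\end{theorem}

We also use two standard facts (see \cite{sehgal}). The unit groups of two orders in the same algebra are commensurable. The group $\SL_1(\O)$ is finite if $D$ is a field or a totally definite quaternion algebra.

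\section{Towards an algorithm for computing generators}

Fix an integer $m\geq2$ and a subgroup $\Omega$ of the finite group $\U(\Lambda/m\Lambda)$. Put
\[
X=\{x\in\Lambda\mid x+m\Lambda\in\Omega\},\qquad\Gamma=X\cap\U(\Lambda).
\]
If $\Omega$ is trivial, then $\Gamma$ is the congruence subgroup $\U(\Lambda)\cap(1+m\Lambda)$. If $\Omega=\U(\Lambda/m\Lambda)$, then $\Gamma=\U(\Lambda)$.

For $x\in X$ the integer $\det L_x$ is prime to $m$, hence non-zero. So \emph{every element of $X$ is invertible in $A$}. Clearly $X\Gamma=X$. If $x,y\in X$ and $x\Lambda=y\Lambda$, then $y^{-1}x$ is a unit of $\Lambda$ whose class lies in $\Omega$. Therefore
\begin{equation}\label{orbit}
x\Lambda=y\Lambda\iff x\in y\Gamma\qquad(x,y\in X).
\end{equation}

Given an admissible product, we call $a\in X$ \emph{minimal} if $|a|\leq|x|$ for all $x\in X$. Minimal elements exist because $X$ lies in a lattice. Define a number $B$ and a finite subset $T$ of $A$ by
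\[
B=n!\left(\frac{cm}{2}\right)^{n},\qquad
T=\Bigl\{\frac1d\sum_{i=1}^nd_i\omega_i\ \Bigm|\ d,d_i\in\Z,\ 1\leq d\leq B,\ |d_i|\leq B\Bigr\}.
\]
The point of the first lemma is that $B$ and $T$ do not depend on the scalar product.

\begin{lemma}\label{bound}
If $a$ and $b$ are minimal for the same admissible product, then $N(a)\leq B$ and $b\in Ta$.
\end{lemma}

\begin{proof}
Consider the Voronoi cell
\[
V=\{x\in A_\R\mid 2|(x,w)|\leq|w|^2\text{ for all }w\in\Lambda\},
\]
which consists of the points that are at least as close to $0$ as to any other point of $\Lambda$. It is convex and symmetric. Its translates by $\Lambda$ tile $A_\R$, so its volume is $1$. If $x_1,\dots,x_n\in cmV$, then $cmV$ contains the convex hull of the points $\pm x_i$, which has volume $2^n|\det(x_1,\dots,x_n)|/n!$. Hence
\begin{equation}\label{det}
|\det(x_1,\dots,x_n)|\leq B\qquad\text{for all }x_1,\dots,x_n\in cmV.
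\end{equation}

Let $w\in\Lambda$. Since $a\pm mw\in X$, we have $|a\pm mw|^2\geq|a|^2$, that is,
\[
2|(a,w)|\leq m|w|^2.
\]
The same holds for $b$, so $b\in mV\subseteq cmV$. Applying the inequality to the vectors $\omega_jw\in\Lambda$, and using \eqref{op} and \eqref{c}, we get
\[
2|(\omega_ia,w)|=2|(a,\omega_i^*w)|\leq m\sum_j|c_{ij}|\,|\omega_jw|^2\leq cm|w|^2 .
\]
Thus $\omega_1a,\dots,\omega_na$ and $b$ all lie in $\Lambda\cap cmV$. By \eqref{det},
\[
N(a)=|\det(\omega_1a,\dots,\omega_na)|\leq B .
\]
Now write $ba^{-1}=\sum_it_i\omega_i$, so that $b=\sum_it_i\,\omega_ia$. By Cramer's rule, $\pm N(a)t_i$ is the determinant obtained from the last one on replacing $\omega_ia$ by $b$. It is an integer, of absolute value at most $B$ by \eqref{det}. So $ba^{-1}\in T$.
\end{proof}

\begin{lemma}\label{chain}
For every $u\in\Gamma$ there are $a_0=1,a_1,\dots,a_k=u$ in $X$ with $N(a_i)\leq B$ and $a_i\in Ta_{i-1}$ for $1\leq i\leq k$.
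\end{lemma}

\begin{proof}
Let $x\in X$. The inequality of arithmetic and geometric means, applied to the eigenvalues of $L_{x^*x}$, gives
\[
|x|_0^2=\Tr(x^*x)\geq nN(x)^{2/n}\geq n=|1|_0^2 .
\]
Consider the admissible products given by
\[
|x|_s^2=(1-s)\,|x|_0^2+s\,|xu^{-1}|_0^2\qquad(0\leq s\leq1).
\]
For $a\in X$ let $I_a$ be the closed set of those $s\in[0,1]$ for which $a$ is minimal. These sets cover $[0,1]$. We have just seen that $0\in I_1$, and $1\in I_u$ follows because $Xu^{-1}=X$. If $s\in I_a$, then
\[
\min(|a|_0,|a|_1)\leq|a|_s\leq|1|_s\leq\max(|1|_0,|1|_1),
\]
so only finitely many $I_a$ are non-empty. As $[0,1]$ is connected, there are $a_0=1,\dots,a_k=u$ such that $I_{a_{i-1}}$ meets $I_{a_i}$ for each $i$. Now apply Lemma~\ref{bound}.
\end{proof}

The input of the algorithm consists of the multiplication table of $\Lambda$ together with $c$, $m$ and $\Omega$. All its tests are done in rational arithmetic.

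\begin{proposition}\label{algorithm}
The following algorithm stops, and the finite set $S$ that it returns generates $\Gamma$.
\begin{enumerate}[Step 1:]
\item List $T$ and put $Y=\{1\}$.
\item Look for $t\in T$ and $y\in Y$ such that $ty\in X$, $N(ty)\leq B$ and $ty\Lambda\neq z\Lambda$ for all $z\in Y$. If there is such a pair, add $ty$ to $Y$ and repeat this step.
\item Return $S=\Gamma\cap\{z^{-1}ty\mid y,z\in Y,\ t\in T\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
The sets $y\Lambda$, with $y\in Y$, are distinct subgroups of index at most $B$ in $\Lambda\cong\Z^n$. There are only finitely many such subgroups, so Step 2 stops.

Let $u\in\Gamma$ and take $a_0,\dots,a_k$ as in Lemma~\ref{chain}. We show by induction that $a_i\in Y\langle S\rangle$, the case $i=0$ being clear. Suppose that $a_{i-1}=yh$ and $a_i=tyh$, with $y\in Y$, $h\in\langle S\rangle$ and $t\in T$. Then $ty=a_ih^{-1}\in X$ and $N(ty)=N(a_i)\leq B$. Since Step 2 has stopped, $ty\Lambda=z\Lambda$ for some $z\in Y$. By \eqref{orbit} we have $z^{-1}ty\in S$, and so $a_i=z(z^{-1}ty)h\in Y\langle S\rangle$.

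In particular $u\in y\langle S\rangle$ for some $y\in Y$. Then $y\Lambda=\Lambda$, which forces $y=1$.
\end{proof}

\section{Applications}\label{appl}

Let $\O=\Z[\theta]$, where $\theta$ is $0$ or $\sqrt{-d}$ for a positive integer $d$, or $\frac{1+\sqrt{-d}}2$ if $d\equiv3\bmod4$. Let $\Lambda$ be one of the two $\O$-orders below. For an integer $h\geq1$, let $\Gamma(h)$ be the group of units of reduced norm one in $1+h\Lambda$.

To obtain exactly this group, take $m=3h$. Let $\Omega$ consist of the invertible classes that are $1$ modulo $h$ and have reduced norm $1$ modulo $m$. The reduced norm of an element of $\Gamma$ is then a root of unity in $1+3\O$. It equals $1$, because the non-zero elements of $3\O$ have absolute value at least $3$. So $\Gamma=\Gamma(h)$, and it only remains to give $c$.

\subsection{Quaternion Algebras}

Let $\Lambda=\O+\O i+\O j+\O ij$, where $i^2=\alpha$ and $j^2=\beta$ are non-zero integers and $ji=-ij$. Let $*$ be complex conjugation on the centre, with $i^*=\mathrm{sign}(\alpha)i$ and $j^*=\mathrm{sign}(\beta)j$. As a basis take $1,i,j,ij$ and, if $\theta\neq0$, their multiples by $\theta$. Since $i^*i=|\alpha|$ and $j^*j=|\beta|$, and $\overline\theta$ is $-\theta$ or $1-\theta$, we can take $c=|\alpha\beta|(1+|\theta|^2)$.

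\subsection{Matrix Algebras}

Let $\Lambda=M_2(\O)$ and let $*$ be the conjugate transpose. As a basis take the $E_{ij}$ and, if $\theta\neq0$, the $\theta E_{ij}$. We can take $c=1+|\theta|^2$. So Proposition~\ref{algorithm} computes generators of
\[
\Gamma_2(h\O)=\SL_2(\O)\cap(1+hM_2(\O))
\]
for every $h\geq1$. This includes all the congruence groups in \cite[Theorem 5.1]{source}.

\section{Group Rings}

Apply Proposition~\ref{algorithm} with $\Lambda=\Z G$, $c=1$, $m=2$ and $\Omega=\U(\F_2G)$. This gives at once the algorithmic statement of \cite{source}, without its hypotheses and without passing to a subgroup.

\begin{theorem}\label{all}
For every finite group $G$, the algorithm of Proposition~\ref{algorithm}, run with these data and hence with $B=|G|!$, returns a finite set of generators of $\U(\Z G)$.
\end{theorem}

The algorithm applies equally to any order in a simple component $\Q Ge$, where $e$ is a primitive central idempotent. Indeed, $g\mapsto g^{-1}$ preserves $\Q Ge$. So the $c_{ij}$ are rational, and $c$ can be computed from $\|\omega_j\|^2\leq\Tr(\omega_j^*\omega_j)$.

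We now show that for nilpotent $G$ the algorithm is needed only in the exceptional components. This deduction follows Ritter and Sehgal \cite{rs} and Jespers and Leal \cite{jl93}, and we give it in full. We write $Q_{2^k}$, with $k\geq3$, for the generalized quaternion group of order $2^k$, and $C_l$ for the cyclic group of order $l$.

\begin{lemma}\label{fpf}
Let $G$ be finite and nilpotent, and let $\Q Ge$ be a non-commutative simple component. If $\widetilde ge\in\{0,e\}$ for all $g\in G$, then $Ge\cong Q_{2^k}\times C_l$ with $l$ odd.
\end{lemma}

\begin{proof}
If $\widetilde ge=e$, then $ge=e$. So the elements of any non-trivial cyclic subgroup of $Ge$ have sum $0$ in $\Q Ge$. By taking cosets, the same holds for any non-trivial subgroup. If $Ge$ contained $C_p\times C_p$ for a prime $p$, then adding the sums over its $p+1$ subgroups of order $p$ would give $0=pe$. A $p$-group with no subgroup $C_p\times C_p$ is cyclic or generalized quaternion. Since $Ge$ is nilpotent and non-abelian, the result follows.
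\end{proof}

\begin{theorem}\label{nilpotent}
Let $G$ be a finite nilpotent group of class $\nu$. For each simple component $\Q Ge$ choose an order $\Lambda_e$ in it and an integer $m_e\geq2$. Let $H$ be the subgroup of $\U(\Q G)$ generated by the following elements:
\begin{enumerate}[(i)]
\item the $b_{(\nu)}$, with $b$ a Bass unit;
\item the bicyclic units;
\item for each exceptional component $\Q Ge$, the elements $1-e+s$, where $s$ runs through generators of $\U(\Lambda_e)\cap(e+m_e\Lambda_e)$, or only of its subgroup of elements of reduced norm one;
\item for each other component $\Q Ge$ that is not a division algebra and has $Ge\cong Q_{2^k}\times C_l$ with $l$ odd, the elements
\[
1+m_efg(1-f),\qquad1+m_e(1-f)gf\qquad(g\in G),
\]
where $f$ is any one idempotent of $\Q G$ with $fe\neq0,e$.
\end{enumerate}
Then $H$ contains a subgroup of finite index in $\U(\Z G)$. In particular, $H$ is a subgroup of finite index in $\U(\Z G)$ whenever the listed elements are units of $\Z G$. This is so if the $m_e$ are sufficiently divisible.
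\end{theorem}

\begin{proof}
Write $\Q Ge=M_r(D)$ and let $\O$ be an order in $D$. We claim that $H$ contains $1-e+W$ for some subgroup $W$ of finite index in $\SL_r(\O)$. By commensurability, the claim does not depend on $\O$ or on the matrix units. It follows from (iii) if the component is exceptional. It is trivial if the component is not exceptional and $r=1$, for then $\SL_1(\O)$ is finite.

In the remaining case we first find an idempotent $f\in\Q G$, with $fe\neq0,e$, such that each of the spaces $f\Q G(1-f)$ and $(1-f)\Q Gf$ is spanned by elements $x$ with $1+x\in H$. If $\widetilde ge\neq0,e$ for some $g$, take $f=\widetilde g$ and use (ii), noting that $1-g$ and $1-f$ generate the same ideal of $\Q\langle g\rangle$. Otherwise use Lemma~\ref{fpf} and (iv).

Choose the matrix units so that $fe=E_{11}+\dots+E_{tt}$, with $0<t<r$. Within each of the two spaces we have $(1+x)(1+y)=1+x+y$. So there is an integer $q\geq1$ such that $1+q\O E_{ij}\subseteq H$ whenever exactly one of $i,j$ is at most $t$. For any other pair $i\neq j$, choose an index $k$ in the block that contains neither. Then $H$ contains the commutators
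\[
[1+qxE_{ik},\,1+qE_{kj}]=1+q^2xE_{ij}\qquad(x\in\O).
\]
Theorem~\ref{elementary} now proves the claim.

Let $Z$ be the maximal order in the centre of $\Q G$, and consider the reduced norm $\U(\Z G)\to\U(Z)$. By the claim and commensurability, $H$ contains a subgroup of finite index in its kernel. By Theorem~\ref{central}, the units (i) generate a subgroup of finite index in the finitely generated abelian group $\U(Z)$. So do their reduced norms, since on the centre of each component the reduced norm is a power map. Hence $H\cap\U(\Z G)$ has finite index in $\U(\Z G)$.

For the last assertion, choose $m_e$ so that $m_e\Lambda_e\subseteq\Z G$ and the denominators in (iv) are cleared.
\end{proof}

It remains to make (iii) and (iv) explicit under the hypothesis of \cite{source}. Let $\xi_l$ be a primitive $l$-th root of unity, and let $\h(K)$ be the quaternion algebra over $K$ with $i^2=j^2=-1$. As in \cite{source}, $D_8$ is the dihedral group of order $8$, and $D_{16}^-$ and $D_{16}^+$ are the semidihedral and modular groups of order $16$. Further, $\mathcal D$ is the central product of $D_8$ and $C_4$, and $D^+\cong C_4\wr C_2$.

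The next proposition is known (see \cite{gise,jl95,jor}), and we include a short proof. The product in part 1 is a variant of the one in \cite{source}, and reduction modulo a prime is used in the same way in \cite{ekv}.

\begin{proposition}\label{list}
Let $G$ be a finite nilpotent group. Suppose that $\Q G$ has no component $M_2(\h(\Q))$. Suppose also that it has no component $\h(\Q(\xi_l,\xi_{2^{k-1}}+\xi_{2^{k-1}}^{-1}))$ with $k\geq3$, $l>1$ odd and $2$ of odd order modulo $l$.
\begin{enumerate}
\item Let $Ge\cong Q_{2^k}\times C_l$ with $l>1$ odd. Then $2^s\equiv-1\bmod p$ for some prime $p\mid l$ and some $s\geq1$. Let $\zeta\in Ge$ have order $p$, let $i,j\in Ge$ generate a subgroup $Q_8$, and put
\[
z=\zeta\prod_{t=0}^{s-1}\bigl(e+i\zeta^{2^t}\bigr).
\]
Then $f=\frac12(e+zj)$ is an idempotent different from $0$ and $e$.
\item Every exceptional component $\Q Ge$ is of the form $M_2(F)$, with $F$ and $Ge$ as follows.
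\[
\begin{array}{c|c|c|c|c}
F&\Q&\Q(\sqrt{-2})&\Q(\sqrt{-1})&\Q(\sqrt{-3})\\ \hline
Ge&D_8&D_{16}^-&D_{16}^+,\ \mathcal D,\ D^+&D_8\times C_3,\ Q_8\times C_3
\end{array}
\]
\end{enumerate}
\end{proposition}

\begin{proof}
The faithful component of $\Q(Q_{2^k}\times C_l)$ is $\h(\Q(\xi_l,\xi_{2^{k-1}}+\xi_{2^{k-1}}^{-1}))$. So in part 1 the order of $2$ is even modulo $l$, hence modulo some prime $p\mid l$. Let $s$ be half the order modulo $p$. We compute in $\Q Ge$, writing $1$ for $e$. Here $\zeta$ is central, $i^2=j^2=-1$ and $ji=-ij$. Hence
\[
(zj)^2=-\zeta^2\prod_{t=0}^{s-1}\bigl(1+\zeta^{2^{t+1}}\bigr)
=-\zeta^2\,\frac{\zeta^{2^{s+1}}-1}{\zeta^2-1}
=-\zeta^2\,\frac{\zeta^{-2}-1}{\zeta^2-1}=1 .
\]
As $zj$ anticommutes with $i$, it is not $\pm1$. This proves part 1.

Let $\Q Ge$ be exceptional. If it were a division algebra, Lemma~\ref{fpf} would give $Ge\cong Q_{2^k}\times C_l$. But for $l=1$ the algebra is a totally definite quaternion algebra, and $l>1$ contradicts part 1. So $\Q Ge=M_2(D)$, with centre $F$ equal to $\Q$ or imaginary quadratic.

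Write $Ge=P\times C$, with $P$ a $2$-group and $|C|$ odd. An irreducible complex character belonging to $e$ is faithful on $Ge$, has degree $2$ or $4$, and its values generate $F$. It is a product $\chi_P\chi_C$ of irreducible characters of $P$ and $C$. The degree of $\chi_C$ is odd, hence $1$. So $C$ is a group of roots of unity in $F$. Since the values of $\chi_P$ lie in $\Q(\xi_{|P|})$, there are two possibilities. Either $C=1$ and $F$ is $\Q$, $\Q(\sqrt{-1})$ or $\Q(\sqrt{-2})$, or else $C=C_3$, $F=\Q(\sqrt{-3})$ and $\chi_P$ is rational.

If $D\neq F$, then $F=\Q$ and $Ge=P$. A component of a rational group algebra is split at the primes not dividing the group order. So the definite quaternion algebra $D$ ramifies exactly at $2$ and $\infty$. Thus $D=\h(\Q)$, which is excluded. Therefore $D=F$.

The field $F$ has a prime with residue field $\F_3$, or $\F_5$ if $F=\Q(\sqrt{-1})$. Reducing a $P$-stable lattice modulo this odd prime embeds $P$ in $\GL_2(\F_3)$ or $\GL_2(\F_5)$. The Sylow $2$-subgroups of these groups are $D_{16}^-$ and $D^+$, and the maximal subgroups of $D^+$ are $C_4\times C_4$, $D_{16}^+$ and $\mathcal D$. As $P$ is non-abelian, it is one of $D_8$, $Q_8$, $D_{16}^-$, $D_{16}^+$, $\mathcal D$, $D^+$. The field of values of $\chi_P$ is $\Q$ for the first two, $\Q(\sqrt{-2})$ for the third and $\Q(\sqrt{-1})$ for the others. Finally $Ge\neq Q_8$, since that group gives a division algebra. This leaves the seven cases of the table.
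\end{proof}

\begin{remark}\label{compare}
To recover \cite[Theorem 5.1]{source}, take $\Lambda_e=M_2(\O)$ in Theorem~\ref{nilpotent}, with $\O=\Z$, $\Z[\sqrt{-2}]$, $\Z[\sqrt{-1}]$ or $\Z[\sqrt{-3}]$ according to the table. Any matrix units and any levels $m_e\geq2$ are allowed, and Section~\ref{appl} supplies generators of the groups $\Gamma_2(m_e\O)$ in (iii). The fourth family of \cite{source} is our (iv) with $f=E_{11}$.

That family is listed in \cite{source} only for $k=3$. If the hypothesis is read as also excluding $l=1$, then $G$ has no generalized quaternion quotient and (iv) is empty in both statements. If it excludes only $l>1$, as the discussion preceding that theorem indicates, then the cases $k>3$ have to be added, as we have done. Indeed, $G=Q_{16}\times C_3$ then satisfies the hypothesis and has no quotient $Q_8\times C_l$. In its faithful component $\Q Ge=M_2(\Q(\sqrt2,\sqrt{-3}))$ we have $\widehat ge=0$ for all $g\neq1$. So the units (i)--(iii) project into the centre of this component, and they generate a subgroup of infinite index.
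\end{remark}

\end{document}
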